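\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoA}{Theorem A}
\newtheorem*{theoB}{Theorem B}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{examples}[theorem]{Examples}
\newenvironment{numpar}
 {\refstepcounter{theorem}\par\smallskip{\bf (\thetheorem)}}{\par\smallskip}

\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Ical}{\mathcal{I}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Qcal}{\mathcal{Q}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\Cbb}{\mathbb{C}}
\newcommand{\Pbb}{\mathbb{P}}
\newcommand{\Zreg}{Z_{\mathrm{reg}}}
\newcommand{\Hom}{\operatorname{Hom}}
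\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Sing}{\operatorname{Sing}}

\begin{document}

\title{Divisors of High Degree and Calabi-Yau Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{14J32, 14D15}

\begin{abstract}
{\bf Theorem}. \textit{Let $H$ be very ample on a normal complex projective variety $Z$ of dimension $n\geq 2$, and let $X\in|dH|$. Suppose $X$ is normal or $Z$ is smooth. If $d\geq 2n+3$, no Calabi-Yau variety other than $Z$ contains $X$ as an ample divisor. The bound is sharp for every $n$.}

This makes a theorem of Wahl effective and removes its hypotheses on $Z$. We show that a neighborhood of $X$ in the Calabi-Yau maps to $Z$, and is a hypersurface in a line bundle over $Z$. Averaging over all such hypersurfaces gives a converse.

{\bf Theorem}. \textit{If $d\geq n+3$ and $Z$ is not a Calabi-Yau, then $X$ is an ample divisor on a Calabi-Yau iff $X$ is Gorenstein with $\omega_X$ ample, $|-2K_Z-X|\neq\emptyset$, and certain explicit log Calabi-Yau pairs on $Z$ have no common non-klt place.}
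\end{abstract}

\maketitle

\section*{0. Introduction}

In this paper, a {\em Calabi-Yau variety} is a normal complex projective variety $Y$ with canonical singularities (not necessarily isolated), $K_Y\sim 0$, and $h^1(\Ocal_Y)=0$. A scheme $X$ {\em lies on} $Y$ if it is embedded in $Y$ as an ample Cartier divisor; hyperplane sections are the main example. Such an $X$ is Gorenstein, with normal bundle $\omega_X$.

Wahl found in [W1] that the Gaussian map of a curve on a $K$-3 surface cannot be surjective. In [W2], Theorem B, he obtained an obstruction in all dimensions. Suppose $Z$ has isolated Gorenstein singularities, $h^1(\Ocal_Z)=0$, and $Z$ is not a Calabi-Yau. Then a sufficiently ample smooth divisor on $Z$ is never a hyperplane section of a Calabi-Yau. The required ampleness comes from Serre vanishing and depends on $Z$. Explicit bounds are given in [W2] for complete intersections and for curves on Hirzebruch surfaces. In particular, the smooth hypersurfaces in $\Pbb^n$ which do occur have degree between $n+2$ and $2n+2$; plane curves had been treated in [GL].

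The later work closest to this question concerns curves (see the survey [Lo]). For genus $\geq 11$ and Clifford index $\geq 3$, the extensions of a canonical curve are governed by the cokernel of its Gaussian map [ABS], [CDS]. Extensions of curves in non-primitive classes on $K$-3 surfaces are worked out in [CD1], [CD2].

We prove that the bound for $\Pbb^n$ is valid on {\em every} normal variety. Our setting is
\begin{equation*}
\parbox{0.84\textwidth}{$Z$ is a normal projective variety of dimension $n\geq 2$, $H$ is very ample, and $X$ is an effective Cartier divisor containing no $(n-2)$-dimensional component of $\Sing Z$.}
\tag{$\ast$}
\end{equation*}
The last condition is automatic if $X$ is normal. It is also automatic if $Z$ is smooth, in which case $X$ may be reducible or non-reduced. Recall that $Z$ is of {\em Fano type} if there is a klt pair $(Z,\Delta)$ with $-(K_Z+\Delta)$ ample.

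\begin{theoA}
Assume $(\ast)$ and one of the following:
\begin{enumerate}
\item[(a)] $X-(2n+3)H$ is nef;
\item[(b)] $X-(2n+1)H$ is nef, and $(Z,H)\neq(\Pbb^n,\Ocal(1))$;
\item[(c)] $X-(n+3)H$ is nef, and $Z$ is not of Fano type.
\end{enumerate}
If $X$ lies on a Calabi-Yau variety $Y$, then the identity of $X$ extends to an isomorphism $Y\cong Z$.
\end{theoA}

Thus $Z$ need not be regular or Gorenstein, nor have isolated singularities. The theorem also has content when $Z$ is a Calabi-Yau: it says that $X$ determines $Z$. All three constants are optimal for every $n$, and no constant works if $H$ is only ample and free (Examples \ref{sharp}).

In the remaining cases with $X-(n+3)H$ nef, there is an exact criterion.

\begin{theoB}
Assume $(\ast)$, that $X-(n+3)H$ is nef, and that $Z$ is not a Calabi-Yau. Then $X$ lies on a Calabi-Yau variety iff
\begin{enumerate}
\item[(i)] $X$ is Gorenstein and $\omega_X$ is ample;
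\item[(ii)] $|-2K_Z-X|\neq\emptyset$;
\item[(iii)] for each prime divisor $E$ over $Z$, there are $i\geq 1$ and $G\in|-iK_Z-(i-1)X|$ such that $\bigl(Z,\frac{i-1}{i}X+\frac1iG\bigr)$ has discrepancy $>-1$ along $E$.
\end{enumerate}
\end{theoB}

\noindent{\bf Corollary \ref{index}:} {\em Let $Z$ be smooth, with $-K_Z\sim rH$ for an integer $r\neq 0$. For $d\geq n+3$, an arbitrary member of $|dH|$ is a hyperplane section of a Calabi-Yau iff $d\leq 2r$.}

\medskip

As in [W2], we describe all extensions of $(X,\omega_X)$, but we do not use the canonical embedding or the Kodaira-Spencer map. Instead we extend the inclusion $X\subset Z$ to a neighborhood of $X$ in $Y$. It follows (Theorem \ref{structure}) that near $X$, the variety $Y$ is a hypersurface
\[
s+g_1\tau+\cdots+g_m\tau^m=0
\]
in the total space of $K_Z+X$, where $s$ is the equation of $X$. The case $m=1$ is the Du Val construction of [W2], \S3. Equations of higher degree appear for particular varieties in [W2], (1.5.2) and (5.2), and in [CD1], [CD2].

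The study of maps extending from an ample divisor goes back to Sommese [S]. For $n\geq 3$ we follow the usual route through the formal neighborhood and Grothendieck's Lefschetz theory (cf.\ [Li]). For $n=2$ the obstruction group is non-zero, and we kill the obstruction itself by a multiplication map, an idea taken from Voisin [V].

The vanishing results we need are in \S1. The map to $Z$ is constructed in \S2 for $n\geq3$, and in \S3 when $X$ is a curve. In \S4 we derive the equation of an extension and express the condition of canonical singularities by an integral. In \S5 we estimate this integral, prove Theorems A and B, and give examples.

\section{Vanishing on a divisor of high degree}

\begin{numpar}\label{setup}
Until the end of (\ref{upper}) we assume $(\ast)$, that $D=X-(n+3)H$ is nef, and that $X$ is Gorenstein. Then $Z$ is Gorenstein near $X$. Let $s\in\Gamma(\Ocal_Z(X))$ define $X$, and put
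\[
A=K_Z+X,\qquad B=A-3H=K_Z+nH+D .
\]
For a Weil divisor $M$ on $Z$ which is Cartier near $X$, we write $\Ocal_X(M)$ for the restriction of $\Ocal_Z(M)$. Thus $\Ocal_X(A)=\omega_X$. Let $X^0=X\cap\Zreg$. As $X$ is Cohen-Macaulay and $X-X^0$ has codimension $\geq 2$ in $X$, sections of a line bundle extend uniquely from $X^0$ to $X$. If $n=2$, then $X^0=X$.

Embed $Z$ in $\Pbb=\Pbb(V^*)$, where $V=\Gamma(\Ocal_Z(H))$. Let $e=H^n$ be the degree, and $\gamma$ the genus of a general curve section. Then
\[
(K_Z+(n-1)H)\cdot H^{n-1}=2\gamma-2 .
\]
Call $X$ {\em special} if $e=1$, or if $e=2$ and $D\cdot H^{n-1}=0$. In that case $Z$ is $\Pbb^n$ or a quadric, $X$ is a complete intersection in $\Pbb$, and $A\sim\kappa H$ with $\kappa\geq 2$. If $X$ is not special, then
\[
e\geq 2,\qquad (H+D)\cdot H^{n-1}\geq 3,\qquad B\cdot H^{n-1}>0 .
\]
\end{numpar}

\begin{lemma}\label{gg}
Let $N$ be the normal bundle of $\Zreg$ in $\Pbb$.
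\begin{enumerate}
\item[(a)] $N^*(K_Z+(n+2)H)$ is globally generated on $\Zreg$.
\item[(b)] If $e\geq 2$, then $\Ocal_Z(B)$ is globally generated on $\Zreg$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both arguments are standard. For (a), we may assume $N$ has rank $c>0$. The bundle $N(-H)$ is a quotient of $V^*\otimes\Ocal$, with determinant $K_Z+(n+1)H$. The bundle in (a) is its $(c-1)$-st exterior power.

For (b), take $z\in\Zreg$ and a resolution $Z_n\to Z$ which is an isomorphism over $\Zreg$. Cutting by general hyperplanes through $z$ gives smooth subvarieties $Z_n\supset\cdots\supset Z_1$. They are connected, since $H$ is nef and big on each. By Kawamata-Viehweg vanishing, the maps
\[
\Gamma(Z_k,K_{Z_k}+kH+D)\to\Gamma(Z_{k-1},K_{Z_{k-1}}+(k-1)H+D)
\]
are surjective for $k\geq 2$. On the curve $Z_1$ the divisor $H+D$ has degree $\geq 2$, so $K_{Z_1}+H+D$ has a section not vanishing at $z$. Lift it to $Z_n$ and push it down to $Z$.
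\end{proof}

\begin{numpar}
Call a Weil divisor $M$ on $Z$ {\em positive} if $M\sim M_0+M_1$, where $\Ocal_Z(M_0)$ is globally generated on $\Zreg$ and $M_1$ is an ample Cartier divisor. Sums of positive divisors are positive. By Lemma \ref{gg}, $A-2H$ is positive if $e\geq 2$. In all cases $A$ is positive and $|A|\neq\emptyset$. Although $A$ need not be $\mathbb{Q}$-Cartier, we have the following.
\end{numpar}

\begin{lemma}\label{van}
If $M$ is positive and Cartier near $X$, then
\[
H^1(\Ocal_Z(-M))=0,\qquad \Gamma(\Ocal_X(-M))=0 .
\]
If $n\geq 3$, also $H^1(\Ocal_X(-M))=0$.
\end{lemma}

\begin{proof}
Choose a resolution $\pi:\tilde Z\to Z$, an isomorphism over $\Zreg$, on which the map given by $|M_0|$ becomes a morphism. Let $\tilde M_0$ be the corresponding free divisor. Then $\tilde M=\tilde M_0+\pi^*M_1$ is nef and big. A local section of $\Ocal_Z(-M_0)$ multiplies each element of $\Gamma(\Ocal_Z(M_0))$ to a regular function, and these elements generate $\Ocal(\tilde M_0)$. Hence $\pi_*\Ocal(-\tilde M_0)=\Ocal_Z(-M_0)$, and so $\pi_*\Ocal(-\tilde M)=\Ocal_Z(-M)$.

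Let $\tilde X=\pi^*X$. By Kawamata-Viehweg, $\Ocal(-\tilde M)$ and $\Ocal(-\tilde M-\tilde X)$ have no cohomology in degrees $<n$. The first assertion follows from the Leray sequence. Further, $H^j(\Ocal_{\tilde X}(-\tilde M))=0$ for $j<n-1$, whence
\[
H^j(X,\pi_*\Ocal_{\tilde X}(-\tilde M))=0,\qquad j\leq\min(1,n-2).
\]
The natural map $\Ocal_X(-M)\to\pi_*\Ocal_{\tilde X}(-\tilde M)$ is an isomorphism over $X^0$. It has a left inverse: restrict a local section to $X^0$, then extend it as a section of $\Ocal_X(-M)$. This proves the other assertions.
\end{proof}

Taking $M=X$, we see that $\Gamma(\Ocal_X)=\Cbb$.

\begin{lemma}\label{theta}
Let $i\geq 1$.
\begin{enumerate}
\item[(a)] If $X$ is not special, then $\Gamma(\Ocal_X(3H-iA))=0$.
\item[(b)] If $n\geq 3$, then $H^1(X,\Theta_\Pbb\otimes\omega_X^{-i})=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The divisor $iA-3H=B+(i-1)A$ has degree $>0$, so $\Gamma(\Ocal_Z(3H-iA))=0$. Also $iA-3H+X$ is positive, so $H^1(\Ocal_Z(3H-iA-X))=0$.

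(b) The Koszul complex gives an exact sequence of bundles
\[
0\to\Theta_\Pbb\to\Lambda^2V^*\otimes\Ocal(2)\to\mathcal{E}\to 0,
\]
with $\mathcal{E}$ a subbundle of $\Lambda^3V^*\otimes\Ocal(3)$. If $X$ is not special, then $\Gamma(\mathcal{E}\otimes\omega_X^{-i})=0$ by (a), and $H^1(\Ocal_X(2H-iA))=0$ by Lemma \ref{van}. This gives the result.

If $X$ is special, it is a complete intersection of dimension $\geq 2$. By the Euler sequence, it suffices that
\[
H^2(\Ocal_X(-i\kappa H))\to V^*\otimes H^2(\Ocal_X((1-i\kappa)H))
\]
be injective. For $n\geq 4$ the source is $0$. For $n=3$ the dual map is multiplication by $V$ in the homogeneous coordinate ring of $X$, into degree $(i+1)\kappa$, and this is surjective.
\end{proof}

\section{Mapping an extension to $Z$}

\begin{numpar}
By an {\em extension} of $(X,\omega_X)$ we mean a normal projective variety $Y$ containing $X$ as an ample Cartier divisor with normal bundle $\omega_X$. If $n=2$ we also require $h^1(\Ocal_Y)=0$. A Calabi-Yau on which $X$ lies is an extension.

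Write $\Ocal_Y(1)=\Ocal_Y(X)$, and let $t\in\Gamma(\Ocal_Y(1))$ define $X$. The letter $U$ denotes a Zariski neighborhood of $X$ in $Y$, to be shrunk as needed. Since $X$ is ample, $Y-U$ is finite. In particular
\[
Y=\operatorname{Proj}\bigoplus_{k\geq0}\Gamma(U,\Ocal_U(k)),
\]
so $Y$ is determined by any such neighborhood.
\end{numpar}

\begin{lemma}\label{intoZ}
If $\phi:U\to\Pbb$ extends the embedding of $X$, then $\phi(U)\subset Z$.
\end{lemma}

\begin{proof}
Let $\Ical$ be the ideal sheaf of $Z$ in $\Pbb$. We show by induction that $\phi^*\Ical\to\Ocal_U$ has image in $(t^i)$ for all $i$; it is then zero. The case $i=1$ is clear. Given the claim for $i$, reduction modulo $t^{i+1}$ yields a homomorphism
\[
\lambda:\Ical\otimes\Ocal_X\to\omega_X^{-i}.
\]
On $X^0$ the source is the restriction of $N^*$. By Lemma \ref{gg}(a), it is a quotient of a sum of copies of $\Ocal(-K_Z-(n+2)H)$. The restriction of $\lambda$ to each copy is a section over $X^0$, hence over $X$, of
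\[
\Ocal_X(K_Z+(n+2)H-iA)=\Ocal_X(-H-D-(i-1)A).
\]
It vanishes by Lemma \ref{van}. So $\lambda$ is zero on $X^0$, and therefore on $X$.
\end{proof}

\begin{proposition}\label{map}
For every extension $Y$ there is a morphism $\phi$ from some $U$ to the Gorenstein locus of $Z$, equal to the identity on $X$, with $\phi^*\Ocal_Z(A)\cong\Ocal_U(1)$.
\end{proposition}

\begin{proof}[Proof for $n\geq 3$]
The variety $Y$ has depth $\geq 2$ at all closed points, and depth $n\geq 3$ at those of $X$. Under these conditions Grothendieck's effective Lefschetz theorem applies ([SGA2], XII, 2.4 and 3.4). It says that every vector bundle on the formal completion $\hat Y$ along $X$ comes from some $U$, and that a bundle on $U$ has the same sections as its completion.

The obstruction to extending a map to $\Pbb$ from $\{t^i=0\}$ to $\{t^{i+1}=0\}$ lies in $H^1(\Theta_\Pbb\otimes\omega_X^{-i})$, which is $0$ by Lemma \ref{theta}. So the embedding of $X$ extends to $\hat Y\to\Pbb$. The line bundle and sections defining this map come from some $U$, and we obtain $\phi:U\to\Pbb$. By Lemma \ref{intoZ} the image is in $Z$; after shrinking $U$, it is in the Gorenstein locus.

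The bundle $\phi^*\Ocal_Z(A)\otimes\Ocal_U(-1)$ is trivial on $X$. Since $H^1(\omega_X^{-i})=0$ for $i\geq 1$ (Lemma \ref{van}), a trivializing section lifts to $\hat Y$, hence to $U$. It has no zeros near $X$.
\end{proof}

\section{The case of curves}

\begin{numpar}
Now let $n=2$, so $X$ is a curve in $\Zreg$. Write $K$ for $\omega_X$ in additive notation. The surface $Z$ is Cohen-Macaulay. By Lemma \ref{van} and duality,
\[
H^1(\omega_Z(M))=H^2(\omega_Z(M))=0\quad\text{for $M$ ample and Cartier.}
\]
Hence $\Fcal=\Ocal_Z(A-H)=\omega_Z(4H+D)$ is $0$-regular on $\Pbb$. Recall that a $0$-regular sheaf is globally generated, and that its module of sections in degrees $\geq0$ has a linear free resolution. Let $W$ be the image of $\Gamma(\Fcal)$ in $\Gamma(X,K-H)$. It generates $\Ocal_X(K-H)$.
\end{numpar}

\begin{lemma}\label{mult}
On $X$, the following maps are surjective:
\begin{enumerate}
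\item[(a)] $V\otimes\Gamma(K)\to\Gamma(K+H)$;
\item[(b)] $W\otimes W\to\Gamma(2K-2H)$;
\item[(c)] $S^2V\otimes\Gamma(2K-2H)\to\Gamma(2K)$.
\end{enumerate}
Moreover, with $\Ical_X$ the ideal sheaf of $X$ in $\Pbb$,
\begin{enumerate}
\item[(d)] $\Gamma(\Omega^1_\Pbb\otimes\omega_X^2)$ is spanned by the image of $\Gamma(\Ical_X/\Ical_X^2\otimes\omega_X^2)$ and the elements $u(v\,dv'-v'dv)$, where $u\in\Gamma(2K-2H)$ and $v,v'\in V$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $X$ is special, the spaces of sections in (a)--(c) are graded pieces of the coordinate ring of $X$, and surjectivity is clear. An element in (d) is then $\sum a_j\,dx_j$, with $\deg a_j=2\kappa-1$ and $f=\sum a_jx_j$ in the ideal of $X$. Subtracting $df/2\kappa$ leaves a syzygy of the variables, which is a combination of Koszul syzygies.

Assume $X$ is not special. The maps
\[
V\otimes\Gamma(Z,A)\to\Gamma(Z,A+H)\to\Gamma(X,K+H)
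\]
are onto, by the regularity of $\Fcal$ and the vanishing of $H^1(\omega_Z(H))$. This gives (a). By Lemma \ref{theta}(a) and duality, $H^1(X,2K-3H)=0$, so $\Ocal_X(2K-2H)$ is $0$-regular. This gives (c), as well as the exactness of
\[
\Lambda^2V\otimes\Gamma(2K-2H)\to V\otimes\Gamma(2K-H)\to\Gamma(2K),
\]
which implies (d).

For (b), we show that both maps in
\[
\Gamma(\Fcal)\otimes\Gamma(\Fcal)\to\Gamma(\Fcal\otimes\Fcal)\to\Gamma(X,2K-2H)
\]
are onto. Tensor the linear resolution of $\Fcal$ on $\Pbb$ with $\Fcal$, to get a complex
\[
\Fcal(-2H)^{\oplus b}\xrightarrow{d_2}\Fcal(-H)^{\oplus a}\xrightarrow{d_1}\Gamma(\Fcal)\otimes\Fcal
\]
in which $d_1$ has cokernel $\Fcal\otimes\Fcal$. Its homology $\Tcal=\mathit{Tor}_1^{\Ocal_\Pbb}(\Fcal,\Fcal)$ equals $N^*\otimes\Fcal^{\otimes2}$ on $\Zreg$. By Lemma \ref{gg}(a), $\Tcal$ is there a quotient of a sum of copies of $\omega_Z(4H+2D)$. As $\omega_Z$ is torsion-free, $\Hom(\Tcal,\omega_Z)=0$; that is, $H^2(\Tcal)=0$. Together with $H^2(\Fcal(-2H))=0$, this gives $H^2(\Ker d_1)=0$. Since $H^1(\Fcal(-H))=0$, we get $H^1(\im d_1)=0$. So the first map is onto.

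Next, $\Fcal\otimes\Fcal=\Ocal_Z(B)\otimes\omega_Z(H+X)$. Let $\Gcal\subset\Ocal_Z(B)$ be the subsheaf generated by global sections. By Lemma \ref{gg}(b), it equals $\Ocal_Z(B)$ on $\Zreg$. So the second map is onto provided $H^1(\Gcal\otimes\omega_Z(H))=0$. Consider
\[
0\to\Kcal\to\Gamma(Z,B)\otimes\omega_Z(H)\to\Gcal\otimes\omega_Z(H)\to0 .
\]
It suffices to prove $H^2(\Kcal)=0$, or dually $\Hom(\Kcal,\omega_Z)=0$.

Let $C\in|H|$ be general, and let $\Mcal$ be the kernel of $\Gamma(Z,B)\otimes\Ocal_C\to\Ocal_C(B)$. A homomorphism $\Kcal\to\omega_Z$ restricts on $C$ to an element of $\Hom(\Mcal(H),\Ocal_C)$. The dual of this space is $H^1(\Mcal(K_C+H))$, the cokernel of
\[
\Gamma(Z,B)\otimes\Gamma(C,K_C+H)\to\Gamma(C,K_C+H+B).
\]
Now $\Gamma(Z,B)\to\Gamma(C,B)$ is onto, since $H^1(\omega_Z(H+D))=0$. By (\ref{setup}), the degrees of $B$ and $K_C+H$ on $C$ are at least $2\gamma+1$ and $2\gamma$, respectively. For line bundles of such degrees, multiplication of sections is surjective ([M], Theorem 6). Thus the homomorphism vanishes on a general $C$, and so is zero.
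\end{proof}

\begin{proof}[Proof of \ref{map} for $n=2$]
Let $\mathbf v\in V^*\otimes\Gamma(\Ocal_X(H))$ be the vector of homogeneous coordinates, and put
\[
\Qcal=\Theta_\Pbb\otimes\Ocal_X(-H)=(V^*\otimes\Ocal_X)/\Ocal_X(-H).
\]
By the dual of Lemma \ref{mult}(a), $V^*\to\Gamma(\Qcal)$ is onto. Choose a basis $w_1,\dots,w_l$ of $W$ consisting of non-zero-divisors. Since $h^1(\Ocal_Y)=0$, each $w_j\mathbf v$ lifts to a vector
\[
\mathbf x_j\in V^*\otimes\Gamma(\Ocal_Y(1)).
\]
We shall adjust the lifts so that they are proportional.

Cover $X'=\{t^2=0\}$ by affine open sets. On each, the embedding of $X$ extends to a map $\phi_\alpha$ to $\Pbb$, given by a line subbundle $\ell_\alpha\subset V^*\otimes\Ocal_{X'}$. The differences $\phi_\beta-\phi_\alpha$ define a class
\[
\xi\in H^1(\Theta_\Pbb\otimes\omega_X^{-1})=\Gamma(\Omega^1_\Pbb\otimes\omega_X^2)^* .
\]
Modulo $\ell_\alpha\otimes\Ocal_Y(1)$, the vector $\mathbf x_j$ equals $t\,y_{j\alpha}$ for a local section $y_{j\alpha}$ of $\Qcal$. If $\ell_\alpha$ is spanned by $\tilde{\mathbf v}$ and $\ell_\beta$ by $\tilde{\mathbf v}+t\eta$, the identity
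\[
\tilde w\tilde{\mathbf v}+ty=\tilde w(\tilde{\mathbf v}+t\eta)+t(y-\tilde w\eta)
\]
shows that $y_{j\alpha}-y_{j\beta}=w_j(\phi_\beta-\phi_\alpha)$. Thus $w_j\xi=0$ in $H^1(\Qcal)$. It follows that $\xi$ annihilates all the elements $w_jw_k(v\,dv'-v'dv)$.

The class $\xi$ also annihilates the image of $\Gamma(\Ical_X/\Ical_X^2\otimes\omega_X^2)$. Indeed, as a cocycle with values in $\mathcal{H}om(\Ical_X/\Ical_X^2,\omega_X^{-1})$, $\phi_\beta-\phi_\alpha$ is the coboundary of the maps $f\mapsto\phi_\alpha^*f$. By Lemma \ref{mult}(b) and (d), we conclude that $\xi=0$.

We may therefore choose the $\phi_\alpha$ to agree on overlaps. For each $j$ the $y_{j\alpha}$ then patch to a section of $\Qcal$, which comes from a constant vector $y_j\in V^*$. Replace $\mathbf x_j$ by $\mathbf x_j-ty_j$. Modulo $t^2$, all the $\mathbf x_j$ now lie in one line subbundle. Since $\mathbf x_j\wedge\mathbf x_k$ has entries in $\Gamma(\Ocal_Y(2))$, we get
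\[
\mathbf x_j\wedge\mathbf x_k=t^2c_{jk},\qquad c_{jk}\in\Lambda^2V^* .
\]
Then $\mathbf x_j\wedge c_{jk}=0$. Restricting to $X$ and cancelling $w_j$ gives $\mathbf v\wedge c_{jk}=0$. The coordinates of $\mathbf v$ are linearly independent on $X$, and $\dim V\geq 3$, so $c_{jk}=0$.

The matrix with columns $\mathbf x_j$ thus has rank $\leq1$ on $Y$, and rank $1$ near $X$. It defines a map from some $U$ to a Segre variety, i.e.\ maps $\phi:U\to\Pbb$ and $\chi:U\to\Pbb'=\Pbb(W^*)$ with
\[
\phi^*\Ocal(1)\otimes\chi^*\Ocal(1)\cong\Ocal_U(1).
\]
By Lemma \ref{intoZ}, $\phi(U)\subset Z$; we may assume $\phi(U)\subset\Zreg$. Lifts of the $w_j$ to $\Gamma(Z,A-H)$ define a map $\chi_0$ from a neighborhood of $X$ in $Z$ to $\Pbb'$. To finish, it suffices to show $\chi=\chi_0\phi$.

These maps agree on $X$. If they agree modulo $t^i$, their difference modulo $t^{i+1}$ lies in $\Gamma(X,\chi_0^*\Theta_{\Pbb'}\otimes\omega_X^{-i})$. Multiplication by a non-zero-divisor in $\Gamma(\omega_X^{i-1})$ embeds this space in the one for $i=1$. By the Euler sequence and $\Gamma(\Ocal_X(-H))=0$, the latter is dual to the cokernel of
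\[
W\otimes\Gamma(K+H)\to\Gamma(2K).
\]
The image contains $W\cdot W\cdot S^2V$, which is everything by Lemma \ref{mult}(b) and (c).
\end{proof}

\section{The equation of an extension}

\begin{numpar}\label{sigma}
Let $p:T\to Z^\circ$ be the total space of $\Ocal(A)$ over the Gorenstein locus $Z^\circ$ of $Z$, and $\tau$ the tautological section of $p^*\Ocal(A)$. Since $A\cdot H^{n-1}>0$, we may fix $m\geq2$ with $\Gamma(Z,X-iA)=0$ for $i>m$. Consider the sections of $p^*\Ocal(X)$ of the form
\[
F=s+g_1\tau+\cdots+g_m\tau^m,\qquad g_i\in\Gamma(Z,X-iA).
\]
Note that $X-iA=-iK_Z-(i-1)X$. Let $\Sigma_F\subset T$ be the zero scheme of $F$. It is Gorenstein, and $\tau$ cuts out on it a Cartier divisor equal to $X$, with normal bundle $\omega_X$.

Since $\omega_T=p^*\Ocal(-X)$, adjunction gives a generator $\Omega_F$ of the dualizing sheaf of $\Sigma_F$. Local coordinates $z$ on $\Zreg$ and a local generator of $\Ocal_Z(X)$ trivialize all our bundles, and then
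\[
\Omega_F=\frac{dz_1\wedge\cdots\wedge dz_n}{F_\tau},\qquad F_\tau=\partial F/\partial\tau .
\]
For $F\neq s$, define
\[
I(F)=\int_{\Zreg}\ \sum_{\tau:\,F(z,\tau)=0}|F_\tau(z,\tau)|^{-2}\ \in(0,\infty].
\]
Here a multiple root contributes $\infty$ to the sum. As $F_\tau$ takes values in $-K_Z$, the integrand is a volume form.
\end{numpar}

\begin{theorem}\label{structure}
For every extension $Y$ of $(X,\omega_X)$, there is an $F$ such that the identity of $X$ extends to an isomorphism between Zariski neighborhoods of $X$ in $Y$ and in $\Sigma_F$.
\end{theorem}

\begin{proof}
Take $\phi$ as in Proposition \ref{map}, and regard $t$ as a section of $\phi^*\Ocal(A)$. Suppose we have found $g_1,\dots,g_{k-1}$ with
\[
\phi^*s+\sum_{i<k}t^i\phi^*g_i=-t^kr_k,\qquad r_k\in\Gamma(U,\phi^*\Ocal(X-kA)).
\]
This holds for $k=1$, since $\phi^*s$ vanishes on $X$. By Lemma \ref{van}, $H^1(\Ocal_Z(-kA))=0$, so $r_k|_X$ lifts to some $g_k\in\Gamma(Z,X-kA)$. Then $r_k-\phi^*g_k$ is divisible by $t$, and the induction continues. As $g_k=0$ for $k>m$, the section $\phi^*s+\sum_{i\leq m}t^i\phi^*g_i$ is divisible by every power of $t$, so it is zero. We obtain a morphism
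\[
\psi=(\phi,t):U\to\Sigma_F .
\]

Now $\psi^*\tau=t$, both $\tau$ and $t$ are non-zero-divisors, and $\psi$ is the identity on $X$. So $\psi$ is an isomorphism on every infinitesimal neighborhood of $X$. Shrinking $U$, we may assume $\psi$ is \'etale. It remains to see that it has degree $1$.

Let $\bar\Sigma$ be a normal projective compactification of $\psi(U)$. Let $\tilde Y\supset U$ be the normalized closure of the graph of $\psi$ in $Y\times\bar\Sigma$. The divisor $X\subset\bar\Sigma$ has ample normal bundle, so is nef and big. Its pull-back to $\tilde Y$ is therefore nef and big, hence connected. This pull-back meets $U$ in the complete scheme $X$, so it equals $X$. The self-intersection $X^n$ is $\omega_X^{n-1}>0$ on both $\tilde Y$ and $\bar\Sigma$, and so $\deg\psi=1$.
\end{proof}

\begin{proposition}\label{integral}
Let $Y$ be a normal projective variety containing $X$ as an ample divisor, and isomorphic near $X$ to $\Sigma_F$. Then $K_Y\sim0$, and $Y$ has canonical singularities iff $F\neq s$ and $I(F)<\infty$.
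\end{proposition}

\begin{proof}
The form $\Omega_F$ generates $\omega_Y$ near $X$, and every divisor on $Y$ meets $X$. So $K_Y\sim 0$. Then $Y$ has canonical singularities iff $\Omega_F$ is regular on a resolution, i.e.\ iff it is square-integrable. If $F=s$, then $Y$ is ruled and this fails.

Suppose $F\neq s$. Let $\Sigma$ be the component of $\Sigma_F$ birational to $Y$. It has multiplicity one, and no other component meets $\{\tau=0\}$. Over $\Zreg$, any other component dominating $Z$ would have an equation $c_0+\cdots+c_k\tau^k$, with $k\geq1$, $c_k\neq0$, and $c_0$ nowhere zero. Then $c_k/c_0$ would be a non-zero section of $\Ocal_Z(-kA)$, which is impossible. So $\Sigma$ contains all the roots of $F$ over a general point of $Z$. Hence $I(F)$ is, up to a constant, the integral of $|\Omega_F|^2$ over $Y$.
\end{proof}

\begin{corollary}\label{linear}
Suppose in Theorem \ref{structure} that $Y$ is a Calabi-Yau. Then either the identity of $X$ extends to an isomorphism $Y\cong Z$, or $|-2K_Z-X|\neq\emptyset$.
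\end{corollary}

\begin{proof}
If $g_i\neq0$ for some $i\geq2$, multiply it by the $(i-2)$-nd power of a non-zero section of $A$. This gives a non-zero section of $X-2A=-2K_Z-X$.

Otherwise $F=s+g_1\tau$, with $0\neq g_1\in\Gamma(-K_Z)$ and $\int|g_1|^{-2}<\infty$. So $g_1$ has no zeros on $\Zreg$, and it trivializes $\Ocal_Z(-K_Z)$. Then $\Sigma_F$ is the graph $\tau=-s/g_1$ over $Z^\circ$. Thus $Y$ and $Z$ share a neighborhood of the ample divisor $X$, and are isomorphic.
\end{proof}

\section{Divisors which lie on Calabi-Yaus}

\begin{numpar}
We must decide when some $I(F)$ is finite. In the next three lemmas, assume $|-2K_Z-X|\neq\emptyset$. Choose a basis $\{g_{ij}\}_j$ of each $\Gamma(Z,X-iA)$, and put
\[
\rho_i=\Bigl(\sum_j|s^{i-1}g_{ij}|^2\Bigr)^{1/2i},\qquad\rho=\max_{1\leq i\leq m}\rho_i .
\]
Since $s^{i-1}g_{ij}$ is a section of $-iK_Z$, $\rho^{-2}$ is a singular volume form on $\Zreg$, and $\rho/\rho_2\geq 1$ is a function, finite almost everywhere.
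\end{numpar}

\begin{lemma}\label{klt}
Condition {\rm (iii)} of Theorem B holds iff $\int\rho^{-2}<\infty$. In that case $\int\rho^{-2}\log(\rho/\rho_2)<\infty$, and $Z$ is of Fano type.
\end{lemma}

\begin{proof}
Let $q=m!$. Let $\Lambda\subset|-qK_Z|$ be spanned by the sections $(s^{i-1}g_{ij})^{q/i}$, and $\Lambda_2$ by those with $i=2$. View these as rational sections of $-qK_{Z'}$ on a resolution $Z'$. We may choose $Z'$ so that each system is a free system plus a fixed (not necessarily effective) divisor, both fixed parts being supported on one simple normal crossing divisor $\sum E_k$. We may also arrange that any given $E$ is among the $E_k$.

Write the fixed part of $\Lambda$ as $-q\sum\alpha_kE_k$. Then $\alpha_k$ is the largest discrepancy along $E_k$ of the pairs in (iii). In local coordinates adapted to $\sum E_k$, the form $\rho^{-2}$ is comparable to $\prod|z_k|^{2\alpha_k}$ times Lebesgue measure. Also $\log(\rho/\rho_2)$ is bounded by a multiple of $1+\sum\bigl|\log|z_k|\bigr|$. So $\int\rho^{-2}$ is finite iff all $\alpha_k>-1$, and then the second integral is finite too.

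In that case $(Z,R/q)$ is klt for general $R\in\Lambda$, since $q\geq2$. Take $G\in|-2K_Z-X|$. For small rational $\epsilon>0$, the boundary
\[
\Delta=(1-\epsilon)R/q+\epsilon(X+G)/2
\]
is klt, with $K_Z+\Delta\sim_{\mathbb Q}0$. The boundary $\Delta-\epsilon X/2$ shows that $Z$ is of Fano type.
\end{proof}

\begin{lemma}\label{lower}
If $I(F)<\infty$ for some $F\neq s$, then $\int\rho^{-2}<\infty$.
\end{lemma}

\begin{proof}
Put $\rho_F=\max_i|s^{i-1}g_i|^{1/i}$; this is at most a constant times $\rho$. At a point where $s\rho_F\neq0$, substitute $\tau=su/\rho_F$. Then
\[
F=s\,h(u),\qquad F_\tau=\rho_F\,h'(u),\qquad h=1+\sum b_iu^i,
\]
with $\max|b_i|=1$. Up to sign, the $b_i$ are the elementary symmetric functions of the reciprocal roots of $h$. Since $\binom mi\leq m^i$, some root has $|u|\leq m$. At that root $|h'(u)|\leq\sum_{i\leq m} i\,m^{i-1}$. So the integrand of $I(F)$ is at least a positive constant times $\rho^{-2}$.
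\end{proof}

The converse is an application of the Kac-Rice formula for the zeros of a random polynomial. We include the short computation.

\begin{lemma}\label{upper}
If $\int\rho^{-2}<\infty$, then $I(F)<\infty$ for almost every $F$.
\end{lemma}

\begin{proof}
Let $g_i=\sum_jc_{ij}g_{ij}$, where the $c_{ij}$ are independent standard complex Gaussian variables, and write $\mathbf E$ for expectation. Fix a point where $\rho_2\neq0$, and substitute $\tau=su/\rho$. Then $F=s\,h(u)$ and $F_\tau=\rho\,h'(u)$, where $h=1+\sum b_iu^i$. The $b_i$ are independent centered Gaussians, of variance $\beta_i=(\rho_i/\rho)^{2i}$. Thus $\max\beta_i=1$ and $\beta_2>0$.

Fix the $b_i$ with $i\neq2$. The equation $h(u)=0$ expresses $b_2$ as a function of $u\neq0$, with derivative $-h'(u)/u^2$. If $\mu$ is the density of $b_2$, a change of variables gives
\[
\int_\Cbb\ \sum_{h(u)=0}|h'(u)|^{-2}\,\mu(b_2)\,d^2b_2=\int_\Cbb|u|^{-4}\mu(b_2(u))\,d^2u .
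\]
The last integrand is the conditional density of $h(u)$ at $0$. Now average over the other $b_i$. As $h(u)$ is Gaussian, with mean $1$ and variance $\sigma=\sum\beta_i|u|^{2i}$, we find
\[
\mathbf E\sum_{h(u)=0}|h'(u)|^{-2}=\int_\Cbb\frac{e^{-1/\sigma}}{\pi\sigma}\,d^2u=\int_0^\infty\frac{e^{-1/\sigma}}{\sigma}\,dx,\qquad x=|u|^2 .
\]
The last integrand is at most $1$. For $x\geq1$ we have $\sigma\geq\max(x,\beta_2x^2)$. So the integral is at most
\[
1+\int_1^{1/\beta_2}\frac{dx}{x}+\int_{1/\beta_2}^\infty\frac{dx}{\beta_2x^2}=2+4\log(\rho/\rho_2).
\]
By Tonelli's theorem and Lemma \ref{klt},
\[
\mathbf E\,I(F)\leq\int\rho^{-2}\bigl(2+4\log(\rho/\rho_2)\bigr)<\infty .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem A]
In each case $X-(n+3)H$ is nef, and $X$ is Gorenstein because it lies on $Y$. So (\ref{setup}) applies. Suppose the identity of $X$ does not extend to $Y\cong Z$. By Corollary \ref{linear}, $|-2K_Z-X|\neq\emptyset$. By Proposition \ref{integral} and Lemmas \ref{lower} and \ref{klt}, condition (iii) holds and $Z$ is of Fano type. This contradicts (c).

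If $X-dH$ is nef, then
\[
de\leq X\cdot H^{n-1}\leq-2K_Z\cdot H^{n-1}=2(n-1)e+4-4\gamma .
\]
Thus $d\leq 2n-2+4/e$. So $d\leq2n+2$ always, and $d\leq2n$ if $e\geq2$. This contradicts (a) and (b).
\end{proof}

\begin{proof}[Proof of Theorem B]
The necessity of (i) is adjunction, and that of (ii) and (iii) was just shown.

Conversely, assume (i)--(iii). The $g_{ij}$ do not all vanish on a component $E$ of $X$; otherwise $E$ would have coefficient $\geq1$ in every boundary in (iii). By Lemmas \ref{klt} and \ref{upper}, we may choose $F\neq s$ with $I(F)<\infty$, and such that $s,g_1,\dots,g_m$ do not vanish on a common divisor.

Every component of $\Sigma_F$ then dominates $Z$. Since $I(F)<\infty$, the roots of $F$ over a general point are simple. Being Gorenstein and generically reduced, $\Sigma_F$ is reduced. The generator $\Omega_F$ of its dualizing sheaf is square-integrable, so has no poles on the normalization. Hence the conductor is trivial, and $\Sigma_F$ is normal.

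As $X$ is connected, it lies on a single component of $\Sigma_F$. Take a normal projective compactification of this component. An effective Cartier divisor with ample normal bundle becomes ample after a birational contraction which is an isomorphism near it ([H], III.4.2). We obtain a normal projective $Y$, containing $X$ as an ample divisor and isomorphic near $X$ to $\Sigma_F$. By Proposition \ref{integral}, $K_Y\sim0$ and $Y$ has canonical singularities.

It remains to show $h^1(\Ocal_Y)=0$. By Kawamata-Viehweg, $H^1(\Ocal_Y(1))=0$, so $H^1(\Ocal_Y)$ is the cokernel of $\Gamma(\Ocal_Y(1))\to\Gamma(\omega_X)$. Sections of $\Ocal_Z(A)$ pull back to sections of $\Ocal_Y(1)$ near $X$, and these extend to $Y$ by normality. Finally, $Z$ is of Fano type, so it is Cohen-Macaulay with $H^{n-1}(\Ocal_Z)=0$. Therefore $H^1(\omega_Z)=0$, and $\Gamma(Z,A)\to\Gamma(\omega_X)$ is onto.
\end{proof}

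\begin{remark}\label{veryample}
If $Z$ is smooth, then $X$ is a hyperplane section of the Calabi-Yau just constructed. Indeed, $K_Z+kH+D$ is normally generated for $k\geq n+2$ and $D$ nef [EL]; this applies to $A$. The maps $\Gamma(Z,kA)\to\Gamma(\omega_X^k)$ are onto, by the above for $k=1$ and by Kodaira vanishing for $k\geq2$. So the canonical ring of $X$ is generated in degree $1$. Since $H^1(\Ocal_Y(k))=0$ for $k\geq0$, this ring is the quotient of $\bigoplus\Gamma(\Ocal_Y(k))$ by $t$. Thus $\Ocal_Y(1)$ is very ample.
\end{remark}

\begin{corollary}\label{index}
Let $Z$ be smooth of dimension $n\geq2$, with $-K_Z\sim rH$ for a very ample $H$ and an integer $r\neq0$. For $d\geq n+3$, an arbitrary $X\in|dH|$ is a hyperplane section of a Calabi-Yau iff $d\leq2r$.
\end{corollary}

\begin{proof}
Condition (i) holds since $r\leq n+1$, and (ii) says $d\leq2r$. In that case $|-K_Z|$ is free. For (iii), take $i=1$ and a $G$ which does not contain the center of $E$.
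\end{proof}

\begin{examples}\label{sharp}
(1) The double cover of $\Pbb^n$ branched along a smooth hypersurface of degree $2n+2$ is a Calabi-Yau. So is the double cover of a smooth $n$-dimensional quadric branched along a smooth member of $|2nH|$. In each case the branch divisor lies on the cover (cf.\ [W2], (5.2)). Thus the constants in Theorem A(a) and (b) cannot be lowered.

(2) Let $Z\subset\Pbb^{n+1}$ be a smooth hypersurface of general type. A general $X\in|(n+2)H|$ lies on the Calabi-Yau hypersurface which cuts it out. Thus $n+3$ cannot be lowered in Theorem A(c) or in Theorem B.

(3) Let $H_0$ be very ample on a smooth Calabi-Yau $Y$, and let $d$ be any positive integer. Let $Z\to Y$ be the double cover branched along a smooth $X\in|2dH_0|$, and $H$ the pull-back of $H_0$. Then $H$ is ample and free, $Z$ is smooth of general type, and the ramification divisor is a member of $|dH|$ isomorphic to $X$. So Theorem A has no analogue for ample and free $H$, whatever the constant.

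(4) Let $Z\subset\Pbb^{n+1}$, $n\geq5$, be a cone over a smooth plane cubic, and $X\in|(n+3)H|$ general. Here $-K_Z\sim(n-1)H$, so conditions (i) and (ii) hold. But $Z$ has non-rational singularities, so is not of Fano type. Thus (iii) cannot be omitted from Theorem B.
\end{examples}

\begin{remark}
For $n=2$, Theorem A says that if $X\in|dH|$ with $d\geq5$, and $X$ lies on a $K$-3 surface other than $Z$, then $X$ is a plane quintic or sextic. By Corollary \ref{index}, all of these do lie on one. We have not decided whether the condition on $\Sing Z$ in $(\ast)$ can be dropped. It is a restriction only when $X$ is non-normal and $Z$ is singular in codimension $2$.
\end{remark}

\end{document}
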